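\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Supersymmetric fluids in any dimension\\ and the rigidity of the Chaplygin gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isentropic irrotational fluid is shown to have an extension with spinorial supercharges for every equation of state and every space dimension $d$. The model and its (super)charges are projections of a super-Poincar\'e invariant fluid in $d+2$ dimensions. We then prove, for minimal supersymmetry and arbitrary local couplings, that only the Chaplygin gas can leave some supersymmetry unbroken in its uniform states. It can do so only for $d=1,2$, or for $d=1,2,3,5$ if extra scalars are allowed. This gives the least number of Grassmann fields for every fluid and answers a question of Jackiw and Polychronakos.
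\end{abstract}

\section{Introduction}

An isentropic fluid in $d$ space dimensions, with density $R$ and irrotational velocity $\vec v=\vec\nabla\Theta$, obeys
\begin{equation}
\partial_tR+\vec\nabla\cdot(R\vec v)=0,\qquad
\partial_t\vec v+(\vec v\cdot\vec\nabla)\vec v=-\frac1R\vec\nabla p .
\end{equation}
These equations follow from
\begin{equation}
L_0=-R\Big(\partial_t\Theta+\frac12(\vec\nabla\Theta)^2\Big)-V(R),\qquad p=RV'-V .
\label{L0}
\end{equation}
Throughout, $R>0$ ranges over an open interval $I$ on which $V$ is smooth and $V''>0$. The speed of sound is $c=\sqrt{RV''}$. The Chaplygin gas is the case $V=\lambda/R$.

Hoppe \cite{HOP} and Jackiw and Polychronakos \cite{JP} derived a supersymmetric planar Chaplygin gas from the supermembrane. Bergner and Jackiw \cite{BJ} found its lineal analogue. Hassa\"{\i}ne \cite{HAS} lifted these two models to a space with one more dimension and recovered their charges by projection. Jackiw and Polychronakos asked how their construction could be extended to other dimensions and other interactions; see also \cite{JAC}. Bergner and Jackiw noted that the list of fundamental super $p$-branes \cite{AETW} has no other member of codimension one, but this says nothing about fluids that do not come from a brane.

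Later work has used other superalgebras. Das and Popowicz \cite{DP} supersymmetrized the lineal polytropic gas. Galajinsky \cite{GAL} and Snegirev \cite{SNE} constructed fluids in any dimension, in \cite{SNE} with any $V$, whose dynamical supercharges are rotation scalars. In the planar gas the supercharges are spinors.

In this letter we settle the question for the spinorial algebra. Section 2 extends the Kaluza--Klein construction of \cite{HAS} to all $d$ and $V$, with a lift that is covariant under the whole super-Poincar\'e group. The tool is the nonlinear realization of Volkov and Akulov \cite{VA}, which Hoyos, Keren-Zur and Oz \cite{HKO} applied to four-dimensional relativistic fluids. The resulting models have one Grassmann field per supercharge, whereas the planar and lineal gases have half as many. Section 3 contains the main result, which shows that this doubling is unavoidable apart from a short list of exceptions. Its proof assumes neither Lorentz invariance nor a brane action, and it allows any number of derivatives in the couplings. Section 4 shows that all the exceptions occur.

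\section{The fluid in $d$ dimensions}

Following \cite{DBKP,HAS}, let $M$ be Minkowski space with coordinates $X^A=(t,\vec x,s)$, metric $g=d\vec x^{\,2}+2\,dt\,ds$ and vertical vector $\partial_s$. The indices $A,B,\mu,\nu$ run over $(t,\vec x,s)$, the indices $\alpha,\beta$ over $(t,\vec x)$, and $i,j$ over $\vec x$. As in \cite{JP}, Grassmann bilinears are written without a factor $i$.

Choose real $n\times n$ matrices $\gamma^1,\dots,\gamma^d$ with
\begin{equation}
\gamma^i\gamma^{jT}+\gamma^j\gamma^{iT}=2\delta^{ij}.
\label{hur}
\end{equation}
By the Hurwitz--Radon theorem \cite{LM}, the least possible size is $n_d=1,2,4,4,8,8,8,8$ for $d=1,\dots,8$, with $n_{d+8}=16\,n_d$. We take $n=n_d$. The matrices $\gamma^i\gamma^{jT}$ then act irreducibly on $\mathbb R^n$, since on a proper invariant subspace the $\gamma^i\gamma^{dT}$ would give a smaller solution of (\ref{hur}).

On spinors $\epsilon=(\eta,\zeta)\in\mathbb R^n\oplus\mathbb R^n$ we use the symmetric matrices
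\[
\Gamma^t=\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad
\Gamma^i=\begin{pmatrix}0&\gamma^i\\ \gamma^{iT}&0\end{pmatrix},\qquad
\Gamma^s=\begin{pmatrix}0&0\\0&-1\end{pmatrix},
\]
together with $\tilde\Gamma^t=\mathrm{diag}(0,-2)$, $\tilde\Gamma^i=\Gamma^i$ and $\tilde\Gamma^s=\mathrm{diag}(1,0)$. They satisfy $\Gamma^{(A}\tilde\Gamma^{B)}=\tilde\Gamma^{(A}\Gamma^{B)}=g^{AB}$. Hence a Lorentz generator $\ell_{AB}=-\ell_{BA}$ acts on spinors by
\begin{equation}
\Sigma=\tfrac14\ell_{AB}\tilde\Gamma^A\Gamma^B,\qquad
\Sigma^T\Gamma^A+\Gamma^A\Sigma=\ell^A{}_B\Gamma^B .
\label{sigma}
\end{equation}
Rotations are generated by the $\Gamma^i\Gamma^j$ with $i\neq j$. The Galilean boost of velocity $\vec v$ acts by
\[
\Lambda_v(\eta,\zeta)=(\eta,\ \zeta+\vec v\cdot\vec\gamma^{\,T}\eta).
\]

By a \emph{supersymmetric extension} of (\ref{L0}) we mean a real, even Lagrangian with the three properties below. Its fields are bosons $u=(R,\Theta,y)$, where $y$ is a finite and possibly empty set of further fields, and $m$ Grassmann fields $\Psi$.
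\begin{itemize}
\item[(A)] It is local: at each order in $\Psi$ it depends smoothly on finitely many derivatives of the fields, near the configurations with $y=0$ and constant $R$ and $\partial_\alpha\Theta$. It does not contain $t$, $\vec x$ or undifferentiated $\Theta$. At $\Psi=0$ it equals $L_0$ up to terms at least quadratic in $y$ and its derivatives.
\item[(B)] The action has odd symmetries $\delta_\epsilon$, linear in $\epsilon\in\mathbb R^{2n}$, which are local in the same sense and do not contain $t$, $\vec x$ or undifferentiated $\Theta$. Modulo the field equations and constant shifts of $y$,
\begin{equation}
\{\delta_\epsilon,\delta_{\epsilon'}\}=-(\epsilon\,\Gamma^A\epsilon')\,\partial_A .
\label{alg}
\end{equation}
Here $\partial_s\Theta=1$, and $\partial_s$ annihilates the other fields.
\item[(C)] Rotations and boosts are symmetries which act in the usual way on configurations with $y=\Psi=0$. The rotation group $\mathrm{Spin}(d)$ acts linearly on $y$ and $\Psi$. A rotation or boost $\Lambda$ conjugates $\delta_\epsilon$ into $\delta_{\Lambda\epsilon}$, modulo the field equations.
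\end{itemize}
For $d=2$, (\ref{alg}) is the algebra of \cite{JP}: $\{Q,Q\}\sim2H$, $\{\tilde Q,\tilde Q\}\sim N$, $\{Q,\tilde Q\}\sim\vec\gamma\cdot\vec P$. Constant terms in the brackets of the charges are allowed, since they do not act on the fields.

\medskip\noindent
{\bf Theorem 1.} {\it For every $d$ and $V$, the Lagrangian (\ref{L}) below is a supersymmetric extension of (\ref{L0}) with $m=2n$ and no fields $y$. Its fermionic kinetic term is positive definite when $V>0$. It is the projection of a super-Poincar\'e invariant Lagrangian on $M$. The currents of the latter project to conserved Galilei currents and $2n$ conserved supercurrents for every $V$. They all project to conserved currents if and only if $V=\lambda/R$.}
\medskip

The rest of this section is the proof. On $M$ take two scalars $\rho,\theta$ and a Grassmann spinor $\Psi=(\chi,\psi)$. Define
\[
E^A_\mu=\delta^A_\mu-\tfrac12\Psi\Gamma^A\partial_\mu\Psi,\qquad
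\Delta=\det E,\qquad w_A=\bar E^\mu_A\,\partial_\mu\theta ,
\]
where $\bar E$ is the inverse of $E$. It is a polynomial, because $E-1$ is nilpotent. The relativistic Lagrangian is
\begin{equation}
{\cal L}=-\Delta\Big(\frac\rho2\,w_Aw^A+V(\rho)\Big).
\label{calL}
\end{equation}
It is Poincar\'e invariant by (\ref{sigma}). With $z^\mu=\frac12\epsilon\Gamma^\mu\Psi$, set
\begin{equation}
\delta_\epsilon\Psi=\epsilon-z^\mu\partial_\mu\Psi,\qquad
\delta_\epsilon\theta=-z^\mu\partial_\mu\theta,\qquad
\delta_\epsilon\rho=-z^\mu\partial_\mu\rho .
\label{susy}
\end{equation}
The shift of $\Psi$ changes the one-form $E^A$ by $-dz^A$. The whole variation of $E^A$ is therefore minus its Lie derivative along $z$, and $\delta_\epsilon{\cal L}=-\partial_\mu(z^\mu{\cal L})$. In the anticommutator of two transformations (\ref{susy}) the terms quadratic in $z$ cancel, which leaves (\ref{alg}).

The equations for $\rho$ and $\theta$ are
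\begin{equation}
\tfrac12w_Aw^A+V'(\rho)=0,\qquad \partial_\mu\big(\Delta\bar E^\mu_A\,\rho\,w^A\big)=0 .
\label{bos}
\end{equation}
When the first holds, a variation of $E$ gives $\delta{\cal L}={\cal T}^\mu_A\,\delta E^A_\mu$, where
\begin{equation}
{\cal T}^\mu_A=\Delta\bar E^\mu_B\,T^B_A,\qquad T^B_A=\rho\,w^Bw_A+p\,\delta^B_A .
\end{equation}
This is the tensor of a perfect fluid. Put $c_A=\partial_\mu{\cal T}^\mu_A$ and $F={\cal T}^\mu_A\Gamma^A\partial_\mu\Psi$. The equation for $\Psi$ is then $F+\frac12c_A\Gamma^A\Psi=0$.

As a function of $E,\theta,\rho$, the action is invariant under diffeomorphisms. Moreover $\partial_\nu E^A_\mu-\partial_\mu E^A_\nu=-\partial_\nu\Psi\Gamma^A\partial_\mu\Psi$. On (\ref{bos}), this invariance gives the identity $c_AE^A_\nu+\partial_\nu\Psi\cdot F=0$. Inserting the equation for $\Psi$ yields $c_A(E^A_\nu+\frac12\Psi\Gamma^A\partial_\nu\Psi)=c_\nu=0$. Thus
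\begin{equation}
\partial_\mu{\cal T}^\mu_A=0,\qquad {\cal T}^\mu_A\,\Gamma^A\partial_\mu\Psi=0 .
\label{eom}
\end{equation}
The four-dimensional analogues of these equations appear in \cite{HKO}.

We now impose the equivariance condition
\begin{equation}
\rho=R(t,\vec x),\qquad\theta=\Theta(t,\vec x)+s,\qquad\Psi=\Psi(t,\vec x).
\label{equi}
\end{equation}
Then $E^A_s=\delta^A_s$ and $w_s=1$, and (\ref{calL}) becomes
\begin{equation}
L=-\Delta\Big[R\big(w_t+\tfrac12w_iw_i\big)+V(R)\Big],\qquad
E^\beta_\alpha\,w_\beta=\partial_\alpha\Theta-\tfrac12\psi\,\partial_\alpha\psi ,
\label{L}
\end{equation}
with $\Delta=\det(E^\beta_\alpha)$. The last relation generalizes the Clebsch formula of \cite{JP}. The field equations of $L$ are those of ${\cal L}$ restricted to (\ref{equi}), because the additional terms are $s$-derivatives of $s$-independent quantities. Supersymmetries, rotations and boosts commute with $\partial_s$ and so preserve (\ref{equi}). Hence (A), (B) and (C) hold.

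On a bosonic solution, the part of $L$ quadratic in $\Psi$ is $-\frac12T^\alpha_A\,\Psi\Gamma^A\partial_\alpha\Psi$. The matrix that multiplies the time derivative is
\begin{equation}
K(R,\vec v)=-T^t_A\Gamma^A=
\begin{pmatrix}Rv^2+2V&-R\,\vec v\cdot\vec\gamma\\ -R\,\vec v\cdot\vec\gamma^{\,T}&R\end{pmatrix}.
\label{K}
\end{equation}
Since $\Lambda_v^TK\Lambda_v=\mathrm{diag}(2V,R)$, it is positive definite exactly when $V>0$. The linearized fermion equation is then symmetric hyperbolic, with speed $|p|/\sqrt{2RV}$ in a fluid at rest. As $V$ is convex, $V>0$ can always be arranged by adding an affine function of $R$, which does not change the Euler equations.

We turn to the charges, writing ${\cal N}={\cal T}^t_s$, ${\cal P}_i={\cal T}^t_i$ and ${\cal H}=-{\cal T}^t_t$.

\medskip\noindent
$\bullet$ \underline{The extended Galilei charges:} For a Killing vector $Y^A=a^A+\ell^A{}_BX^B$, let
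\begin{equation}
{\cal J}^\mu={\cal T}^\mu_A\big(Y^A-\tfrac12\Psi\Gamma^A\Sigma\Psi\big).
\label{J}
\end{equation}
By (\ref{eom}) and (\ref{sigma}),
\[
\partial_\mu{\cal J}^\mu={\cal T}^\mu_A\,\ell^A{}_B\big(\delta^B_\mu-\tfrac12\Psi\Gamma^B\partial_\mu\Psi\big)
=\Delta\,T^B_A\,\ell^A{}_B=0 .
\]
If $\ell^A{}_s=0$, the current does not depend on $s$ and $\int{\cal J}^t\,d\vec x$ is conserved. This gives the mass, momentum, energy, angular momentum and boosts.

\medskip\noindent
$\bullet$ \underline{The Poincar\'e charges:} For the other Killing vectors we use the device of \cite{HH} and put $j^\alpha={\cal J}^\alpha(t,\vec x,-\Theta)$. The chain rule and $\partial_\mu{\cal J}^\mu=0$ give
\[
\partial_\alpha j^\alpha=-\partial_\mu\theta\,\partial_s{\cal J}^\mu=-\Delta\,w_BT^B_A\,\ell^A{}_s .
\]
By (\ref{bos}), $w_BT^B_A=(p-2RV')w_A=-(RV)'w_A$. Therefore
\begin{equation}
\partial_\alpha j^\alpha=\Delta\,(RV)'\,w_A\,\ell^A{}_s .
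\end{equation}
For the time dilatation $Y=t\partial_t-s\partial_s$ one has $w_A\ell^A{}_s=-1$. So all these currents are conserved if and only if $RV$ is constant. In that case the dilatation and the anti-boosts $Y=x^i\partial_t-s\partial_i$ give
\begin{align*}
D&=\int\big(t{\cal H}-\Theta{\cal N}-\tfrac12{\cal P}_i\,\chi\gamma^i\psi\big)\,d\vec x,\\
G^i&=\int\big(x^i{\cal H}-\Theta{\cal P}_i-\tfrac12{\cal H}\,\chi\gamma^i\psi-\tfrac14{\cal P}_j\,\psi\gamma^{iT}\gamma^j\psi\big)\,d\vec x .
\end{align*}
At $\chi=0$ these have the form found in \cite{JP}, including the spin term.

\medskip\noindent
$\bullet$ \underline{The supercharges:} The current ${\cal T}^\mu_A\Gamma^A\Psi$ is conserved by (\ref{eom}) and does not depend on $s$. Its two blocks give
\begin{equation}
Q=\int\big({\cal P}_i\gamma^i\psi-2{\cal H}\chi\big)\,d\vec x,\qquad
\tilde Q=\int\big({\cal N}\psi-{\cal P}_i\gamma^{iT}\chi\big)\,d\vec x .
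\end{equation}
This completes the proof of Theorem 1.

\section{The Chaplygin gas}

Consider now an arbitrary supersymmetric extension. Its \emph{uniform states} are the solutions
\[
R=\mathrm{const}\in I,\qquad
\Theta=\vec v\cdot\vec x-\big(\tfrac12v^2+V'(R)\big)t,\qquad y=\Psi=0 .
\]
Expand the supersymmetries in powers of $\Psi$:
\[
\delta_\epsilon\Psi=f_\epsilon[u]+O(\Psi^2),\qquad
\delta_\epsilon u=b_\epsilon[u]\,\Psi+O(\Psi^3),
\]
where $b_\epsilon$ is a differential operator. On a uniform state $f_\epsilon$ is a constant vector of $\mathbb R^m$. The kernel $U(R,\vec v)$ of the map $\epsilon\mapsto f_\epsilon$ is the space of \emph{unbroken} supersymmetries. It is zero in the models of Section 2.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that $U(R,0)\neq0$ for every $R\in I$. Then:
\begin{itemize}
\item[(i)] $V=\lambda/R+\mathrm{const}$ with $\lambda>0$, and $\dim U(R,0)=n$.
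\item[(ii)] For some real $(\omega,\vec q\,)$ with $\omega=c|\vec q\,|>0$, the bosonic equations linearized at rest have at least $n_{\lceil n/2\rceil}$ independent solutions proportional to $e^{\omega t+\vec q\cdot\vec x}$. If there are no fields $y$, then $d\le2$.
\item[(iii)] $d$ is not a multiple of $4$. If the fields $y$ are rotation scalars, then $d\in\{1,2,3,5\}$.
\end{itemize}}
\medskip

Part (i) is a local form of the saturation argument of Witten and Olive \cite{WO}. It relies on the constant terms that can occur in a supercurrent algebra, whose role in partial breaking was explained by Hughes and Polchinski \cite{HP}. Part (ii) is a version of the matching of bosons and fermions in \cite{AETW}.

\medskip\noindent
$\bullet$ \underline{The equation of state:} Up to a divergence, the part of the Lagrangian quadratic in the fermions is $\frac12\Psi\cdot{\cal D}[u]\Psi$, with ${\cal D}$ a skew-adjoint differential operator. Let ${\cal E}$ be the Euler--Lagrange expressions of the bosonic part. Invariance of the action at first order in $\Psi$ reads
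\begin{equation}
{\cal D}f_\epsilon=b_\epsilon^{\,*}{\cal E},
\label{inv}
\end{equation}
where the star is the formal adjoint. This holds off shell.

We evaluate (\ref{inv}) with $y=0$, with $\Theta$ arbitrary, and with $R$ determined by
\[
V'(R)=-k_t-\tfrac12k_ik_i,\qquad k_\alpha=\partial_\alpha\Theta,\quad k_s=1 .
\]
The allowed values of $(k_\alpha)$ form a connected open set, and each value labels a uniform state. By (A), the only nonzero component of ${\cal E}$ is ${\cal E}_\Theta=\partial_\alpha(Rk^\alpha)$, where $k^t=1$ and $k^i=k_i$.

Replace $\Theta(t,\vec x)$ by $h^{-1}\Theta(ht,h\vec x)$ and expand in $h$, that is, in the number of derivatives acting on $k$. We write
\[
f_\epsilon=f^0_\epsilon(k)+f^1_\epsilon+\cdots,\qquad
{\cal D}={\cal D}_0(k)+{\cal D}_1+\cdots,\qquad
\delta_\epsilon\Theta=b^0_\epsilon(k)\cdot\Psi+\cdots .
\]
Skew-adjointness means that ${\cal D}_0$ is an antisymmetric matrix, and that ${\cal D}_1=A^\alpha(k)\partial_\alpha+B$ with $A^\alpha$ symmetric and $B+B^T=\partial_\alpha A^\alpha$. The first two orders of (\ref{inv}) are
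\[
{\cal D}_0f^0_\epsilon=0,\qquad
{\cal D}_1f^0_\epsilon+{\cal D}_0f^1_\epsilon=b^0_\epsilon\,{\cal E}_\Theta .
\]
Multiply the second equation by $f^0_{\epsilon'}$. The term containing ${\cal D}_0$ drops out by the first equation. Symmetrizing in $\epsilon,\epsilon'$, we get
\[
\partial_\alpha\big(f^0_\epsilon\cdot A^\alpha f^0_{\epsilon'}\big)
=\big(b^0_\epsilon\cdot f^0_{\epsilon'}+b^0_{\epsilon'}\cdot f^0_\epsilon\big)\,{\cal E}_\Theta .
\]
On the uniform state labelled by $k$, the algebra (\ref{alg}) applied to $\Theta$ gives
\begin{equation}
b^0_\epsilon\cdot f^0_{\epsilon'}+b^0_{\epsilon'}\cdot f^0_\epsilon=-(\epsilon\,\Gamma^A\epsilon')\,k_A .
\label{clos}
\end{equation}
Define symmetric matrices $S^\alpha(k)$ by $\epsilon S^\alpha\epsilon'=f^0_\epsilon\cdot A^\alpha f^0_{\epsilon'}$. We have shown that $\partial_\alpha S^\alpha=-\Gamma^Ak_A\,{\cal E}_\Theta$.

The bosonic tensor $T^\alpha_A=Rk^\alpha k_A+p\,\delta^\alpha_A$ satisfies $\partial_\alpha T^\alpha_A=k_A{\cal E}_\Theta$, because $\partial_Ap=R\,\partial_AV'=-Rk^\alpha\partial_\alpha k_A$. So $C^\alpha(k)=S^\alpha+\Gamma^AT^\alpha_A$ has zero divergence for every $\Theta$, which means
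\[
\frac{\partial C^\alpha}{\partial k_\beta}+\frac{\partial C^\beta}{\partial k_\alpha}=0 .
\]
This is Killing's equation in $k$-space. Its solutions are affine in $k$, and $C^t$ does not depend on $k_t$. With $K$ as in (\ref{K}), we conclude that
\begin{equation}
S^t=K(R,\vec v)+C_0+v^iC_i ,
\label{S}
\end{equation}
where $C_0$ and $C_i$ are \emph{constant} symmetric matrices. The unknown couplings enter $S^t$ only through these constants.

Now let $\epsilon=(\eta,\zeta)\in U(R,0)$. Equation (\ref{clos}) with $\epsilon'=\epsilon$ gives
\begin{equation}
-2V'(R)\,|\eta|^2=|\zeta|^2 .
\label{null}
\end{equation}
The projection $\epsilon\mapsto\eta$ is thus injective on $U(R,0)$. Its image is nonzero and rotation invariant, so by irreducibility it is all of $\mathbb R^n$. Hence $\dim U(R,0)=n$.

By (C), $\Lambda_v\epsilon\in U(R,\vec v)$, and $S^t$ annihilates this space by its definition. Using (\ref{K}) and (\ref{S}), we obtain for all $\vec v$
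\begin{equation}
(C_0+v^iC_i)\begin{pmatrix}\eta\\ \zeta+\vec v\cdot\vec\gamma^{\,T}\eta\end{pmatrix}
=-\begin{pmatrix}2V\eta-R\,\vec v\cdot\vec\gamma\,\zeta\\ R\,\zeta\end{pmatrix}.
\label{key}
\end{equation}
The terms quadratic in $\vec v$ give $v^iC_i\,(0,\vec v\cdot\vec\gamma^{\,T}\eta)=0$. Here $\eta$ is arbitrary and $\vec v\cdot\vec\gamma^{\,T}$ is invertible for $\vec v\neq0$. So the second block column of $v^iC_i$ vanishes, and by symmetry so does its second block row. The second row of (\ref{key}) becomes
\[
C_0^{21}\eta+C_0^{22}\big(\zeta+\vec v\cdot\vec\gamma^{\,T}\eta\big)=-R\,\zeta .
\]
The term linear in $\vec v$ forces $C_0^{22}=0$, and then $\zeta=-C_0^{21}\eta/R$. Fix a unit vector $\eta$ and insert this in (\ref{null}):
\[
V'(R)=-\frac{\lambda}{R^2},\qquad\lambda=\tfrac12\,|C_0^{21}\eta|^2 .
\]
The constant $\lambda$ does not depend on $R$, and it is positive because $V''>0$. This proves (i).

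\medskip\noindent
$\bullet$ \underline{The number of bosons:} Fix a state at rest and write $U=U(R,0)$. For $\epsilon\in U$ the symmetry $\delta_\epsilon$ vanishes on this state. Its linearization $\hat\delta_\epsilon$ therefore maps solutions of the linearized equations to solutions. Both $\hat\delta_\epsilon$ and these equations have real constant coefficients.

Take $\omega=c|\vec q\,|>0$. Let ${\cal B}$ and ${\cal F}$ be the real spaces of amplitudes of the bosonic and fermionic solutions proportional to $e^{\omega t+\vec q\cdot\vec x}$. The fluid fluctuations decouple from $y$ and satisfy
\[
\partial_t\,\delta R+R\,\nabla^2\delta\Theta=0,\qquad
\partial_t\,\delta\Theta+V''\,\delta R=0 .
\]
They contribute exactly one dimension to ${\cal B}$. The operators $\hat\delta_\epsilon$ exchange ${\cal B}$ and ${\cal F}$, and (\ref{alg}) gives
\begin{equation}
\{\hat\delta_\epsilon,\hat\delta_{\epsilon'}\}=-\kappa(\epsilon,\epsilon'),\qquad
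\kappa(\epsilon,\epsilon')=\epsilon\,(\omega\Gamma^t+q_i\Gamma^i)\,\epsilon' .
\end{equation}

The forms $\kappa$ for $\vec q$ and $-\vec q$ add up to $4\omega|\eta|^2$, which is positive definite on $U$. Each is therefore positive on any subspace where the other is nonpositive. We may thus choose the sign of $\vec q$ so that $\kappa$ has $r\ge n/2$ positive eigenvalues with respect to the norm $|\eta|^2$. Let $U_+\subset U$ be the sum of the corresponding eigenspaces.

Choose a basis of $U_+$ with $\kappa(\epsilon_j,\epsilon_l)=2\delta_{jl}$. The operators $J_j=\hat\delta_{\epsilon_j}\hat\delta_{\epsilon_r}$, $j<r$, preserve ${\cal B}$, anticommute and square to $-1$. They generate a finite group, so they are orthogonal for a suitable scalar product on ${\cal B}$. Then $J_1,\dots,J_{r-1},1$ solve (\ref{hur}) with $d$ replaced by $r$. Hence
\[
\dim{\cal B}\ \ge\ n_r\ \ge\ n_{\lceil n/2\rceil}.
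\]
Without fields $y$ we have $\dim{\cal B}=1$, so $n\le2$ and $d\le2$. This proves (ii).

\medskip\noindent
$\bullet$ \underline{The dimension:} Suppose that $d$ is a multiple of $4$, and let $\Omega=\Gamma^1\cdots\Gamma^d$. This matrix is block diagonal, commutes with rotations and has square $1$. By irreducibility it equals $\pm1$ on the first block. It anticommutes with $\Gamma^1$, so it has the opposite sign on the second block. As a product of rotation generators, $\Omega$ preserves $U$. Thus $(\eta,\zeta)\in U$ implies $(0,\zeta)\in U$, and $\zeta=0$. This contradicts (\ref{null}), since $V'<0$.

Suppose finally that the fields $y$ are scalars and that $d\ge6$. The group $\mathrm{Spin}(d-1)$ of rotations that fix $\vec q$ preserves $\kappa$ and $U_+$. Its Lie algebra $so(d-1)$ is simple, and it acts nontrivially on $U_+$ because the generators $\Gamma^i\Gamma^j$ are invertible. It therefore embeds in $so(U_+,\kappa)\cong so(r)$. This forces $r\ge5$, so that $so(r)$ is simple as well.

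The commutators $[\hat\delta_\epsilon,\hat\delta_{\epsilon'}]$ with $\epsilon,\epsilon'\in U_+$ define a representation $\pi$ of $so(r)$ on ${\cal B}$. It is nonzero because $J_1^2=-1$, and so it is faithful. On the other hand, all the bosons are scalars, so $\mathrm{Spin}(d-1)$ acts trivially on ${\cal B}$. Property (C) then gives $\pi(\Lambda Z\Lambda^{-1})=\pi(Z)$ for all $\Lambda\in\mathrm{Spin}(d-1)$ and $Z\in so(r)$. By faithfulness, $so(d-1)$ lies in the centre of $so(r)$, which is impossible. Hence $d\le5$, and $d=4$ has already been excluded. This completes the proof of Theorem 2.

\section{The planar and lineal gases and their relatives}

Each case left open by Theorem 2 for scalar fields $y$ is realized by a known model. For $d=2$ take $\gamma^1=\sigma^1$ and $\gamma^2=\sigma^3$. The planar gas is
\[
L=-R\big(\partial_t\Theta-\tfrac12\psi\,\partial_t\psi\big)
-\frac R2\big(\vec\nabla\Theta-\tfrac12\psi\vec\nabla\psi\big)^2
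-\frac\lambda R-\frac{\sqrt{2\lambda}}2\,\psi\,\vec\gamma\cdot\vec\nabla\psi .
\]
Its symmetries and their algebra, given in \cite{JP}, show that it is a supersymmetric extension with $m=n=2$ and
\[
f_\epsilon=\zeta-\Big(\vec v\cdot\vec\gamma+\frac{\sqrt{2\lambda}}R\Big)\eta .
\]
This provides a check on Section 3. Here $\epsilon S^t\epsilon=R|f_\epsilon|^2$, which has the form (\ref{S}) with $C_0^{21}=-\sqrt{2\lambda}$, $C_0^{22}=0$ and $C_i=\mathrm{diag}(2\sqrt{2\lambda}\,\gamma^i,0)$. The lineal gas of \cite{BJ} is likewise an extension with $m=n=1$.

For $d=3$ and $d=5$ we use the super three-brane in six dimensions and the super five-brane in ten dimensions \cite{AETW}. Their actions are super-Poincar\'e invariant, with $2n=8$ and $2n=16$ supercharges. They are also invariant under reparametrizations and under a local fermionic symmetry, which allows the light-cone gauge $\chi=0$ \cite{BSTT}.

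As in \cite{JP}, take $(t,\vec x)$ as world-volume coordinates and put $s=-\Theta$. Call $y$ the remaining one or three coordinates. Let ${\cal X}$ be minus the determinant of the induced supersymmetric metric, and $L_{WZ}$ the Wess--Zumino term. The brane Lagrangian $-\sqrt{2\lambda}\,(\sqrt{\cal X}+L_{WZ})$ results from eliminating the auxiliary field $R$ in
\[
L=-\frac R2\,{\cal X}-\frac\lambda R-\sqrt{2\lambda}\,L_{WZ}.
\]
At $\psi=0$ one has ${\cal X}=2\partial_t\Theta+(\vec\nabla\Theta)^2+O(y^2)$, so (A) holds. Each supersymmetry, followed by the transformation that restores the gauge, is a local symmetry. These symmetries close on shell on the ambient translations, and the translations not present in (\ref{alg}) are the shifts of $y$. Rotations of $\vec x$ and Galilean boosts preserve the condition $\chi=0$. So (B) and (C) hold, with $m=n$ and scalar fields $y$. These models have two and four bosonic modes, as many as the bound (ii) requires.

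\medskip\noindent
{\bf Corollary.} {\it Among the supersymmetric extensions of (\ref{L0}) without further bosons, the least number of Grassmann fields is
\[
m_{\min}=\begin{cases}
n_d&\text{if }V=\lambda/R+\mathrm{const}\text{ and }d\in\{1,2\},\\[1mm]
2n_d&\text{otherwise.}
\end{cases}
\]
If any number of further scalar bosons is allowed, the same formula holds with $\{1,2\}$ replaced by $\{1,2,3,5\}$.}
\medskip

Indeed, if $m<2n$, the map $\epsilon\mapsto f_\epsilon$ has a kernel at every density. Theorem 2 then restricts $V$ and $d$ as stated, and gives $m\ge2n-\dim U=n$. The value $n$ is attained by the four models above, and the value $2n$ by Theorem 1.

A term linear in $R$ can be removed from $V$ by shifting $\Theta$ by a multiple of $t$, which only redefines $H$ by a multiple of $N$. Up to this convention, the exceptional fluids are those with $p=\mathrm{const}-2\lambda/R$. In three dimensions, for example, every irrotational fluid can be made supersymmetric with eight Grassmann fields. Fewer suffice only for the Chaplygin gas, and only if a further boson is added. Theorem 2 concerns the minimal algebra $n=n_d$, and we make no claim about extended supersymmetry.

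\begin{thebibliography}{99}
\bibitem{HOP} J.~Hoppe, hep-th/9311059.
\bibitem{JP} R.~Jackiw and A.~P.~Polychronakos, Phys. Rev. D {\bf 62} (2000) 085019, hep-th/0004083.
\bibitem{BJ} Y.~Bergner and R.~Jackiw, Phys. Lett. A {\bf 284} (2001) 146, physics/0103092.
\bibitem{HAS} M.~Hassa\"{\i}ne, {\it Supersymmetric Chaplygin gas}, hep-th/0106252.
\bibitem{JAC} R.~Jackiw, physics/0010079, Section 6.
\bibitem{AETW} A.~Ach\'ucarro, J.~M.~Evans, P.~K.~Townsend and D.~L.~Wiltshire, Phys. Lett. B {\bf 198} (1987) 441.
\bibitem{DP} A.~Das and Z.~Popowicz, Phys. Lett. A {\bf 296} (2002) 15.
\bibitem{GAL} A.~Galajinsky, arXiv:2312.04084.
\bibitem{SNE} T.~Snegirev, arXiv:2505.22043 and arXiv:2605.19356.
\bibitem{VA} D.~V.~Volkov and V.~P.~Akulov, Phys. Lett. B {\bf 46} (1973) 109.
\bibitem{HKO} C.~Hoyos, B.~Keren-Zur and Y.~Oz, {\it Supersymmetric sound in fluids}, arXiv:1206.2958.
\bibitem{DBKP} C.~Duval, G.~Burdet, H.~P.~K\"unzle and M.~Perrin, Phys. Rev. D {\bf 31} (1985) 1841.
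\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry}, Princeton University Press (1989), Chapter I.
\bibitem{HH} M.~Hassa\"{\i}ne and P.~A.~Horv\'athy, Ann. Phys. {\bf 282} (2000) 218.
\bibitem{WO} E.~Witten and D.~Olive, Phys. Lett. B {\bf 78} (1978) 97.
\bibitem{HP} J.~Hughes and J.~Polchinski, Nucl. Phys. B {\bf 278} (1986) 147.
\bibitem{BSTT} E.~Bergshoeff, E.~Sezgin, Y.~Tanii and P.~K.~Townsend, Ann. Phys. {\bf 199} (1990) 340.
\end{thebibliography}

\end{document}
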